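# Runaway or saturation: an exact Rayleigh criterion for chemo–mechanical coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Driven chemistry can exert negative friction on a Newtonian probe, but that does not decide whether the probe reaches a steady state. We settle the question for a probe on a circle, for arbitrary finite chemical networks, at any coupling and without time-scale separation. One explicit Rayleigh integral decides. If it is positive, the energy grows linearly in time almost surely. If it is negative, there is a unique steady state, with a Maxwellian tail whose temperature we identify. For a heavy probe we also obtain the large-deviation form of the stationary velocity distribution. In the three-state model of Beyen, Casini and Maes at weak coupling, one of their two negative-friction regimes always ends in runaway, while the other contains an explicit window of stationary activity.

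## I. Introduction

An instability explains how motion starts. In Rayleigh's example, heat released in phase with the pressure amplifies sound [1]. Whether the amplitude then settles depends on what happens far from the onset.

Beyen, Casini and Maes [2] found a chemo–mechanical version of Rayleigh's criterion. They couple a probe on a circle to driven Markov jump processes ("jumpers") and give phase conditions for a rotational force and for negative friction. Their criteria concern three chemical states, weak coupling and a slow probe. As they point out, negative friction eventually destroys the last assumption. They explore the later stage by simulation and leave its characterization open, conjecturing a Rayleigh oscillator.

Here we determine that later stage for the full dynamics.

1. Theorem 1 decides between unbounded acceleration and a steady state, and gives the growth rate or the stationary tail. It involves no small parameter.
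2. Theorem 2 gives the stationary velocity distribution of a heavy probe on the exponential scale, at any coupling. The criteria of [2] reappear as its low-speed limit.
3. Proposition 3 evaluates both results for the three-state model. Negative linear friction turns out to be neither necessary nor sufficient for runaway.

We also find that the parameters used in [2] to simulate the active regime lie on the runaway side.

Several ingredients have a history. Velocity-dependent friction and self-propulsion of probes in active media are studied in [3,4]. Related instabilities of oscillator chains are followed to saturation by simulation in [5,6]. Force–velocity curves generated by position-dependent switching go back to Sisyphus cooling [7] and to cooperative molecular motors [8], whose noise-induced reversals are treated in [9]. Principal eigenvalues are the usual Hamiltonians for path large deviations of switching processes [10,11]. Spatial averaging at high energy appears in [12], and as a way of building Lyapunov functions in [13]. To our knowledge, the dichotomy and the stationary asymptotics proved below are new.

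<u>Plan of the paper</u>: Section II defines the model. Section III gives the criterion, and Section IV describes the saturation regime. Section V contains remarks, including the limits of the results. Proofs and computations are in the Appendix.

## II. Model definition

The probe has mass $m$, velocity $v$ and position $x$ on a circle of length $L$. There are $N\ge1$ jumpers, with states $\sigma_i$ in a finite set $S$. As in [2],

$$
\dot x=v,\qquad m\dot v=-\partial_x\Phi(x,\sigma),\qquad \Phi(x,\sigma)=V(x)+\lambda\sum_{i=1}^N U(x,\sigma_i), \tag{1}
$$

with $\lambda>0$. Each jumper goes from $a$ to $b$ at rate

$$
k_x(a,b)=\psi_x(a,b)\,e^{\frac\beta2[\lambda U(x,a)-\lambda U(x,b)+W(a,b)]}. \tag{2}
$$

The reactivities $\psi_x$ are symmetric and the driving $W$ is antisymmetric. The energy $H=mv^2/2+\Phi$ changes only at jumps. We write $F=-\partial_xU$, denote the generator of one jumper at fixed $x$ by $Q_x$, and use an overline for the average over the circle.

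We make three assumptions.

- **(H1)** $V$, $U$ and $\psi$ are real analytic in $x$. Each $\psi_x(a,b)$ is everywhere positive or identically zero, and the allowed transitions connect $S$.
- **(H2)** For some allowed transition $a_*\to b_*$, the function $D(x)=\lambda[U(x,b_*)-U(x,a_*)]$ is not constant.
- **(H3)** Call $x_0$ a *rest point* if $\partial_x\Phi(x_0,\sigma)=0$ for all $\sigma$. At each rest point, $\partial_x^2U(x_0,a)$ is not the same for all $a$.

Without (H2), the force on the probe would not depend on the chemistry. Rest points are zeros of $D'$, so there are finitely many, and generically there are none. A probe placed at a rest point with $v=0$ stays there, and such *rest states* cannot be reached from elsewhere. We let $\Omega$ be the state space with the rest states removed.

The example of [2] has $S=\mathbb Z_3$, $W(a,a+1)=w$ and, with $q=2\pi/L$,

$$
V=-V_0\cos qx,\qquad U(x,a)=\delta_{a,0}\,U_0\cos qx,\qquad \psi_x(0,1)=\psi_0[1+\lambda\Psi_0\cos(qx+\varphi)]. \tag{3}
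$$

The other two reactivities equal $\psi_0$. We take $U_0,\Psi_0>0$ and $\lambda\Psi_0<1$. Then (H1)–(H3) hold, with rest points $0$ and $L/2$.

## III. Runaway or saturation

### A. The Rayleigh integral

When the probe is fast, the jumpers feel the averaged generator $\overline{Q}$. Let $\rho_\infty$ be its stationary distribution. The net flux into state $a$, as the probe passes $x$, is

$$
j_x(a)=\sum_b\,[\rho_\infty(b)k_x(b,a)-\rho_\infty(a)k_x(a,b)].
$$

Its circle average vanishes. Define

$$
\mathcal R=\frac{\lambda}{L}\sum_{a}\oint \mathrm dx\;U(x,a)\,j_x(a). \tag{4}
$$

This has the form of Rayleigh's integral of pressure against heat release. It is positive when chemical states are filled where their energy is high and emptied where it is low.

For the tail we need the tilted matrix

$$
Q^\theta_x(a,b)=k_x(a,b)\,e^{\theta\lambda[U(x,b)-U(x,a)]}\quad(a\ne b),\qquad Q^\theta_x(a,a)=Q_x(a,a).
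$$

Let $\mu(\theta)$ be the Perron eigenvalue of $\overline{Q^\theta}$. It is analytic, and it is convex because the off-diagonal entries are log-convex [14]. First-order perturbation theory gives $\mu(0)=0$ and $\mu'(0)=\mathcal R$. The edge $(a_*,b_*)$ gives

$$
\mu(\theta)\ge c\,\big(\overline{e^{\theta D}}\;\overline{e^{-\theta D}}\big)^{1/2}-C
$$

for some constants $c,C>0$, so $\mu\to+\infty$ as $\theta\to\pm\infty$. Hence $\mu$ is strictly convex. When $\mathcal R<0$, it has exactly one positive zero, which we call $\theta_*$.

In equilibrium ($W=0$), $Q_x^\beta$ is the transpose of $Q_x$. Then $\mu(\beta)=0$, so $\mathcal R<0$ and $\theta_*=\beta$.

### B. The criterion

**Theorem 1.** *Assume (H1)–(H3), and let $m$, $N$ and $\lambda$ be arbitrary.*

*(i) If $\mathcal R>0$, then from every initial state in $\Omega$,*

$$
\lim_{t\to\infty}H(t)/t=N\mathcal R\qquad\text{almost surely}.
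$$

*In particular, there is no stationary distribution on $\Omega$.*

*(ii) If $\mathcal R<0$, there is a unique stationary distribution $\pi$ on $\Omega$. From every initial state in $\Omega$, the law of the process converges to $\pi$ exponentially fast in total variation. For either sign,*

$$
\lim_{u\to\infty}\frac{\log\pi(\pm v>u)}{mu^2/2}=-\theta_*. \tag{5}
$$

Neither $\mathcal R$ nor $\theta_*$ depends on $m$, $N$ or $V$. The proof is in Appendix A.

## IV. Saturation regime

### A. Heavy probe

As $m\to\infty$, thermal speeds become small on the chemical scale, so that a thermal probe is slow in the sense of [2]. We now describe speeds of order one, where that separation fails.

Drag the probe at constant velocity $v\neq0$, and consider the impulse delivered by one jumper. Its cumulant generating function is

$$
\Lambda(v,\eta)=\lim_{t\to\infty}\frac1t\log \mathbb E\exp\Big[\eta\lambda\int_0^t F(vs,\sigma(s))\,\mathrm ds\Big]. \tag{6}
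$$

The mean force is $f(v)=\partial_\eta\Lambda(v,0)$. Appendix B shows that $\Lambda(v,\cdot)$ is strictly convex and tends to $+\infty$ in both directions. Let $\eta(v)$ be its nonzero root, with $\eta(v)=0$ when $f(v)=0$. Then $\eta(v)$ and $f(v)$ have opposite signs. Put

$$
I(v)=\int_0^v\eta(u)\,\mathrm du. \tag{7}
$$

**Theorem 2.** *Assume (H1)–(H3) and $\mathcal R<0$. Let $m\to\infty$ with everything else fixed. If there are no rest points, the stationary velocity satisfies a large deviation principle with speed $m$ and rate function $I-\min I$. That is, for every interval $A$ of positive length,*

$$
\lim_{m\to\infty}\frac1m\log\pi(v\in A)=-\Big(\inf_A I-\min I\Big).
$$

*If there are rest points, the same holds for $\pi$ conditioned on $mv^2/2\ge1/\beta$.*

The rate function does not depend on $N$ or $V$. Its local minima are the stable zeros of $f$, and it also selects which of them dominates.

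### B. Slow and fast limits

Let $F_{\rm BO}(x)$ and $\nu(x)$ be the total mean force and the friction coefficient in the reduced dynamics of [2]. At any coupling, Appendix B gives

$$
Nf(v)=\overline{F_{\rm BO}}-\overline{\nu}\,v+O(v^2)\qquad (v\to0), \tag{8}
$$

$$
vf(v)\to\mathcal R,\qquad\text{and, if }\mathcal R<0,\quad \eta(v)/v\to\theta_*\qquad(|v|\to\infty). \tag{9}
$$

Suppose $\mathcal R<0$. If $\overline{F_{\rm BO}}\ne0$, then $I$ is strictly monotone through $v=0$, so its minimizers are nonzero. If $\overline{F_{\rm BO}}=0$ and $\overline\nu<0$, then $v=0$ is a strict local maximum of $I$, with a local minimum on each side.

For a heavy probe it is thus the circle average of the friction that matters, and $\nu(x)$ need not be negative everywhere. The additional condition $\mathcal R<0$ is what makes the resulting motion stationary.

### C. The three-state model

For the example (3), set

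$$
c_w=\cosh\tfrac{\beta w}2,\qquad s_w=\sinh\tfrac{\beta w}2,\qquad d=2\cosh\beta w+1,\qquad y=\frac{qv}{\sqrt3\,\psi_0},
$$

$$
\kappa=\frac{\Psi_0}{\beta U_0}\tanh\tfrac{\beta w}{2},\qquad A_\infty=1+\kappa\cos\varphi,\qquad A_0=\cosh\beta w+2+\kappa\,(e^{\beta w}+2)\cos\varphi .
$$

**Proposition 3.** *As $\lambda\to0$,*

$$
\mathcal R=-\tfrac13\lambda^2\beta\psi_0U_0^2\,c_w\,A_\infty+O(\lambda^3). \tag{10}
$$

*Moreover, $[\eta(v)-\eta_0(v)]/(1+|v|)\to0$ uniformly in $v\neq 0$, where*

$$
\eta_0(v)=\beta v\,\frac{A_\infty y^2+A_0}{y^2+d}-\frac{\beta\psi_0\kappa\sin\varphi}{q}\;\frac{(3c_w-s_w)y^2+(3c_w+s_w)d}{y^2+d}. \tag{11}
$$

For small $\lambda$, the probe therefore runs away if $A_\infty<0$ and saturates if $A_\infty>0$. In the second case, $\theta_*\to\beta A_\infty$, and the minimizers of $I$ approach those of

$$
I_0=\frac{3\beta\psi_0^2}{q^2}\left\{\frac{A_\infty y^2}{2}+\frac{A_0-dA_\infty}{2}\log\Big(1+\frac{y^2}{d}\Big)-\frac{\kappa\sin\varphi}{\sqrt3}\Big[(3c_w-s_w)y+2s_w\sqrt d\,\arctan\frac{y}{\sqrt d}\Big]\right\}. \tag{12}
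$$

For $w=0$ this reduces to the Maxwellian $\beta v^2/2$.

### D. Active regime

The two negative-friction conditions of [2] concern $\varphi=0$, $w<0$ (their Condition 1) and $\varphi=\pi$, $w>0$ (their Condition 2). In both cases,

$$
A_0<0\iff\frac{\beta U_0}{\Psi_0}<\Theta_0,\qquad A_\infty<0\iff\frac{\beta U_0}{\Psi_0}<\Theta_\infty,
$$

where

$$
\Theta_\infty=\Big|\tanh\frac{\beta w}2\Big|,\qquad \Theta_0=\Theta_\infty\,\frac{e^{\beta w}+2}{\cosh\beta w+2}.
$$

Here $\Theta_0$ is exactly their threshold for negative friction, and $\Theta_\infty$ is the new threshold for runaway. The order of the two is decided by the sign of $w$. For sufficiently small $\lambda$ we obtain the following table.

| Case | Range of $\beta U_0/\Psi_0$ | Linear friction | Long-time behavior |
|---|---|---|---|
| $\varphi=0$, $w<0$ | below $\Theta_0$ | negative | runaway |
| $\varphi=0$, $w<0$ | between $\Theta_0$ and $\Theta_\infty$ | positive | runaway |
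| $\varphi=\pi$, $w>0$ | below $\Theta_\infty$ | negative | runaway |
| $\varphi=\pi$, $w>0$ | between $\Theta_\infty$ and $\Theta_0$ | negative | stationary, two peaks |
| either | above both | positive | stationary, one peak |

The peaks refer to the minima of $I_0$, hence to a heavy probe. In the fourth row, $I$ is even by reflection symmetry, and its minimizers tend, as $\lambda\to0$, to

$$
v=\pm\frac{\sqrt3\,\psi_0L}{2\pi}\sqrt{-A_0/A_\infty}. \tag{13}
$$

This speed vanishes at the threshold of [2] and diverges at the runaway threshold.

### E. Rotational regime

For $\kappa\sin\varphi\ne0$ and $A_\infty>0$, the critical points of $I_0$ solve

$$
\sqrt3\,y\,(A_\infty y^2+A_0)=\kappa\sin\varphi\,[(3c_w-s_w)y^2+(3c_w+s_w)d].
$$

This cubic gives one shifted peak or two unequal peaks. The odd part of $I_0$ has the sign of $-\kappa y\sin\varphi$, so the dominant velocity has the sign of $w\sin\varphi$.

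## V. Additional remarks

### A. The simulated active parameters

The active regime of [2] is simulated with $N=100$, $\lambda=0.1$, $\beta=m=1$, $L=25$, $U_0=0.5$, $\psi_0=\Psi_0=5$, $w=-1$ and $\varphi=0$.

Appendix C evaluates (4) at these values, without expanding in $\lambda$, and shows $N\mathcal R>1.4$. By Theorem 1, the dynamics (1)–(3) then has no stationary distribution apart from those sitting on the rest states.

We have not examined the simulations. However, the friction formula of [2] gives $\overline\nu\approx-1.8\times10^{-4}$ at these values. The corresponding amplification time is $\psi_0m/|\overline\nu|\approx3\times10^4$, whereas the window treated there as steady starts at $\psi_0t=2000$. A long transient is therefore a possible explanation.

### B. The Rayleigh oscillator

By (9), the induced force decays like $1/v$ for every network. It never grows like the cubic damping of a Rayleigh oscillator, so that description cannot hold at all speeds.

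It does hold near the onset. For $\sin\varphi=0$, Appendix C shows that the leading-order force is a positive function times $-v(A_0+A_\infty y^2)$. For small negative $A_0$, this has the Rayleigh form, with a stabilizing cubic term precisely when $A_\infty>0$.

### C. What is not covered

We do not treat the borderline $\mathcal R=0$, nor an additional external friction, which would stop the runaway.

When rest points exist, Theorem 2 is conditional, because we do not bound uniformly in $m$ the mass near the rest states. Theorem 1 has no such restriction. In (3) with $V_0\ne0$, any small shift of $V$ removes the rest points and leaves $\mathcal R$, $\theta_*$ and $I$ unchanged.

## VI. Conclusion

Onset and saturation of the chemo–mechanical instability obey two different phase conditions. The first involves the response of the chemistry to a slow probe. The second is the sign of the integral (4), which is exact at any coupling. Stationary activity arises when the chemistry feeds slow motion and brakes fast motion, and for a heavy probe its velocity statistics are given by (7).

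# Appendix

Below, $c$ and $C$ are positive constants that may change from line to line. The transition kernel is $P_t$, and the generator is

$$
\mathcal L=v\partial_x-\frac1m\,\partial_x\Phi\;\partial_v+\sum_iQ_x^{(i)}.
$$

Put $p=\sqrt m\,v$. In the time $t/\sqrt m$, the motion between jumps is the Hamiltonian flow of $p^2/2+\Phi(\cdot,\sigma)$, which does not depend on $m$.

## A. Proof of Theorem 1

### 1. Accessibility

The first lemma adapts classical arguments for recurrent vector fields [15] and for random switching [16].

**Lemma 1.**

*(a) For every $\xi\in\Omega$ and nonempty open $O\subset\Omega$, there is $t>0$ such that $P_t(\cdot,O)\ge c$ on a neighborhood of $\xi$.*

*(b) There is a nonempty open set $O_2$ with the following property. For every compact $K\subset\Omega$ and all sufficiently large $t$, $P_t(\xi,\cdot)\ge c_{t,K}\,\mathrm{Leb}|_{O_2}$ for all $\xi\in K$.*

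*Proof.* (a) Let $\Sigma$ be the $(x,p)$ cylinder with the points $(x_0,0)$ removed. It is connected. From any point of $\Sigma$, some flow leads to a point with $pD'(x)\ne0$. There, the vector fields of two configurations differing by $a_*\to b_*$ are linearly independent.

It follows that the orbits of the group generated by the flows are open, so $\Sigma$ is a single orbit. It also follows that the set reachable from a given point by forward flows has a nonempty interior $G$, which is forward invariant.

Each Hamiltonian has compact level sets and finitely many critical values, so its periodic points are dense. A periodic point in $G$ has its whole orbit in $G$. Hence the closure of $G$ is invariant under every flow in both time directions, and it contains $\Sigma$. The reachable set is therefore dense.

Any change of configuration can be approximated by allowed single jumps in quick succession. The allowed rates are bounded above and below, and the endpoint depends continuously on the initial point and the jump times. This proves (a).

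(b) Start near a point with $D'(x)\neq0$ and $\sigma_1=a_*$. Consider short paths whose only jumps are $a_*\to b_*\to a_*$ by jumper 1, at times $s_1<s_2$. Varying $s_i$ kicks $p$ by an amount proportional to $D'(x(s_i))\neq 0$. By time $s_2$, the first kick has acquired a nonzero $x$-component. The map from $(s_1,s_2)$ to the endpoint is thus a local diffeomorphism.

By the inverse function theorem with parameters, there are open sets $O_1,O_2$ and an open time interval $T_0$ such that $P_t(\xi,\cdot)\ge c\,\mathrm{Leb}|_{O_2}$ for $\xi\in O_1$ and $t\in T_0$. By (a), an open part of $O_2$ leads back to $O_1$ at some time $t_1$ with probability bounded below. The minorization on $O_1$ therefore holds at all times in $T_0+(t_1+T_0)+\dots+(t_1+T_0)$, and these sets cover all large times. Cover $K$ by finitely many neighborhoods given by (a) with $O=O_1$. ∎

### 2. Rest states repel

Let $r$ be the distance in $(x,p)$ to the rest states, capped at 1, with $r\equiv1$ if there are none. The next lemma follows the persistence method of [17].

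**Lemma 2.** *There are $\alpha,T>0$ with $P_T\,r^{-\alpha}\le\frac12r^{-\alpha}+C$.*

*Proof.* Linearize at a rest point $x_0$ and freeze the rates there. The resulting flow $M_t\in\mathrm{SL}(2,\mathbb R)$ switches between the generators

$$
\begin{pmatrix}0&1\\-\partial_x^2\Phi(x_0,\sigma)&0\end{pmatrix}.
$$

By (H3), two of these differ, and any two distinct ones generate $\mathfrak{sl}(2,\mathbb R)$.

Cut the path at its returns to a fixed configuration. This gives i.i.d. matrices with integrable log-norm. Their support contains all the forward one-parameter flows, since all holding times but one can be arbitrarily short. It therefore generates a dense subgroup of $\mathrm{SL}(2,\mathbb R)$.

For such matrices, Furstenberg's theorem [18] states that every nonzero vector grows almost surely at the same strictly positive exponential rate. Thus $t^{-1}\log|M_te|\to\gamma>0$ for every unit vector $e$ and every initial configuration.

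Now $\log|M_te|$ is the time integral of a continuous function of the direction and of $\sigma$. These form a Feller process on a compact space. By the ergodic theorem, the function has mean $\gamma$ under every invariant law. Since limits of time-averaged laws are invariant, $t^{-1}\mathbb E\log|M_te|\to\gamma$ uniformly in the initial data. Fix $T$ with $\mathbb E\log|M_Te|\ge2$ for all initial data and all rest points.

For the true process, $Y=\log[r(T)/r(0)]$ satisfies $|Y|\le CT$, because the vector fields are Lipschitz. Up to time $T$, its jumps can be coupled to those of the frozen chain except with probability $O(r(0))$. When the coupling succeeds, $Y=\log|M_Te|+O(r(0))$. Hence $\mathbb EY\ge1$ for small $r(0)$, and

$$
\mathbb Ee^{-\alpha Y}\le1-\alpha+\alpha^2C^2T^2<1
$$

for small $\alpha$. For larger $r(0)$, $r(T)^{-\alpha}$ is bounded. Replacing $T$ by a multiple gives the factor $\frac12$. ∎

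### 3. A test function at high speed

Let $g_\theta>0$ be the Perron eigenvector of $\overline{Q^\theta}$. Define the periodic function

$$
h_\theta(x)=\int_0^x(\overline{Q^\theta}-Q^\theta_{x'})\,g_\theta\,\mathrm dx'.
$$

Put $g=g_\theta+\chi(v)h_\theta/v$, where the smooth cutoff $\chi$ equals 1 at large $|v|$ and keeps $g\ge g_\theta/2$. Then

$$
(v\partial_x+Q_x^\theta)\,g=[\mu(\theta)+O(1/|v|)]\,g. \tag{A1}
$$

Set $Z_\theta=\theta H+\sum_i\log g(x,v,\sigma_i)$, so that $Z_\theta=\theta H+O(1)$. The flows conserve $H$, and $\partial_vg=O(v^{-2})$. Hence $e^{-Z_\theta}\mathcal Le^{Z_\theta}$ is bounded, and

$$
e^{-Z_\theta}\mathcal Le^{Z_\theta}=N\mu(\theta)+O(1/|v|), \tag{A2}
$$

uniformly in $m\ge1$ (and also for any fixed $m$).

### 4. A stationary flux inequality

**Lemma 3.** *Let $\pi$ be stationary. Let $Z$ be $C^1$ in $(x,v)$, and suppose it changes by at most $\ell$ in any jump. Let $z_0<z_1$, and consider the slab $z_0-3\ell\le Z\le z_1+3\ell$.*

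*If $c\le e^{-Z}\mathcal Le^Z\le C$ on the slab, then*

$$
\int_{z_0\le Z\le z_1}e^Z\,\mathrm d\pi\le C'e^{z_1}\,\pi(z_1\le Z\le z_1+3\ell). \tag{A3}
$$

*If $-C\le e^{-Z}\mathcal Le^Z\le-c$ on the slab, then*

$$
\int_{z_0\le Z\le z_1}e^Z\,\mathrm d\pi\le C'e^{z_0}\,\pi(z_0-3\ell\le Z\le z_0). \tag{A4}
$$

*The constant $C'$ depends only on $c$, $C$, $\ell$ and the maximal jump rate.*

*Proof.* Choose $\Gamma$ so that $\Gamma'(e^z)$ equals 1 for $z\in[z_0-\ell,z_1+\ell]$, vanishes outside $[z_0-2\ell,z_1+2\ell]$, and is linear in $z$ in between. Put $\phi=\Gamma(e^Z)$. This function is bounded, and $\mathcal L\phi$ vanishes off the slab. On the slab, the hypotheses bound the derivative of $Z$ along the flow, so $|\mathcal L\phi|\le C'e^Z$. Stationarity gives $\int\mathcal L\phi\,\mathrm d\pi=0$.

In the first case, $\Gamma$ is convex on $(0,e^{z_1+\ell}]$. Where $Z\le z_1$, we therefore have

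$$
\mathcal L\phi\ge\Gamma'(e^Z)\,\mathcal Le^Z\ge c\,e^Z\,\mathbf 1_{Z\ge z_0}.
$$

The rest of the slab contributes at least $-C'e^{z_1}$ times its probability. This gives (A3).

In the second case, $\Gamma$ is concave on $[e^{z_0-\ell},\infty)$. Hence $\mathcal L\phi\le-c\,e^Z\mathbf 1_{Z\le z_1}$ where $Z\ge z_0$, and (A4) follows in the same way. ∎

### 5. Runaway

Let $\mathcal R>0$, and choose $\theta<0$ with $\mu(\theta)<0$. By (A2), there is $E_0$ such that $e^{ct+Z_\theta}$ is a supermartingale until $H$ falls below $E_0$.

Started from $H\ge E_1$, the probability of ever falling below $E_0$ is at most $Ce^{\theta(E_1-E_0)}$. This is less than $\frac12$ for large $E_1$. On the complementary event, the supermartingale stays bounded, which forces $H\to\infty$.

By Lemma 2, the process returns at arbitrarily late times to $\{r\ge r_0\}$, for some $r_0>0$. The set $\{r\ge r_0,\,H\le E_1\}$ is compact in $\Omega$. By Lemma 1(a), the process reaches $H>E_1$ from this set within a fixed time, with probability bounded below. So $H\ge E_1$ is reached almost surely, and repeated trials give $H\to\infty$ almost surely.

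For every $\theta$, the process

$$
\exp\Big[Z_\theta(t)-\int_0^te^{-Z_\theta}\mathcal Le^{Z_\theta}\,\mathrm ds\Big]
$$

is a positive local martingale, so almost every path is bounded. Since $|v|\to\infty$, (A2) gives $\limsup\theta H(t)/t\le N\mu(\theta)$. Divide by $\theta$ and let $\theta\to0$ from both sides. This yields $H(t)/t\to N\mu'(0)=N\mathcal R$.

### 6. Steady state

Let $\mathcal R<0$ and $0<\theta<\theta_*$. By (A2), $\mathcal Le^{Z_\theta}\le-ce^{Z_\theta}+C$. The function $\mathcal W=e^{Z_\theta}+r^{-\alpha}$ has compact sublevel sets in $\Omega$. With Lemma 2, we get $P_{nT}\mathcal W\le\frac12\mathcal W+C_0$ for all large $n$, where $C_0$ does not depend on $n$.

Harris' theorem [19] states that this inequality, together with a uniform minorization on $\{\mathcal W\le 5C_0\}$, implies a unique invariant law and geometric convergence in total variation. Lemma 1(b) supplies the minorization for large $n$. By uniqueness, the law $\pi$ is invariant for every $P_t$. By Lemma 1(a), it has full support.

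For the tail, replace $v^2$ by $v|v|$ in $Z_\theta$, with $\theta>0$, and call the result $Z$. For large $z_0$, the slabs of Lemma 3 lie at large positive velocity, where (A2) applies.

- If $\theta<\theta_*$, let $z_1\to\infty$ in (A4). This gives $\pi(v>u)\le Ce^{-\theta mu^2/2}$.
- If $\theta>\theta_*$, the left side of (A3) is bounded below by full support. This gives $\pi(v>u)\ge ce^{-\theta mu^2/2}$ for large $u$.

Negative velocities are handled in the same way. This proves (5) and Theorem 1. ∎

## B. Proof of Theorem 2

### 1. The eigenvalue $\Lambda$

Over one turn, the expectation in (6) defines a strictly positive matrix on $S$. Then $\Lambda$ is $|v|/L$ times the logarithm of its Perron eigenvalue. Equivalently, $\Lambda$ is the eigenvalue of

$$
\mathcal A_{v,\eta}=v\partial_x+Q_x+\eta\lambda F(x,\cdot)
$$

that has a positive periodic eigenfunction $G(x,a;v,\eta)$. Both are analytic in $(v,\eta)$ for $v\ne0$, and $\Lambda$ is convex in $\eta$ by Hölder's inequality.

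The Feynman–Kac formula gives a comparison principle. If a positive periodic $g$ satisfies $\mathcal A_{v,\eta}g\le\Lambda'g$, then $\Lambda\le\Lambda'$. The same holds with both inequalities reversed.

Consider a turn in which the jumper goes $a_*\to b_*$ near the maximum of $D$ and returns near the minimum, or the other way round. Its impulse exceeds $\Delta/|v|$ in absolute value, for a fixed $\Delta>0$, and can be given either sign. Its probability is at least $(c/|v|)^2e^{-C/|v|}$. Hence

$$
\Lambda(v,\eta)\ge|\eta|\,\Delta/L-C
$$

uniformly for bounded $v\neq0$.

So $\Lambda$ is strictly convex in $\eta$, and $\eta(v)$ is the unique zero of the increasing function $\Lambda(v,\eta)/\eta$. It is continuous for $v\ne0$ and bounded near $v=0$. Moreover, $\Lambda(v,\cdot)$ is negative strictly between $0$ and $\eta(v)$, and positive outside the closed interval they span.

### 2. The limits (8) and (9)

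We have the conjugation

$$
e^{-\theta\lambda U}\mathcal A_{v,\theta v}\,e^{\theta\lambda U}=v\partial_x+Q_x^\theta. \tag{B1}
$$

By (A1) and comparison, $\Lambda(v,\theta v)\to\mu(\theta)$ as $|v|\to\infty$. Convexity then gives convergence of the derivatives at $\theta=0$ and of the roots. That is (9).

For (8), the periodic law of the dragged jumper solves $v\partial_x\rho=Q_x^\dagger\rho$. Let $\rho_x$ be the stationary law of $Q_x$. The function

$$
\rho_x-v\int_0^\infty e^{\tau Q_x^\dagger}\,\partial_x\rho_x\,\mathrm d\tau
$$

solves that equation up to a zero-sum remainder $O(v^2)$. The jumper forgets its initial state at an exponential rate uniform in $v$, so the true law differs from this function by $O(v^2)$. Averaging $N\lambda F$ gives (8), with

$$
F_{\rm BO}=N\lambda\sum_aF(x,a)\rho_x(a),\qquad \nu=N\lambda\int_0^\infty\mathrm d\tau\sum_aF(x,a)\,(e^{\tau Q_x^\dagger}\partial_x\rho_x)(a).
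$$

These are the expressions of [2].

### 3. Tightness

Let $\pi_m$ be the stationary velocity law, conditioned as in the theorem if there are rest points. The inequalities in this step and the next compare sets on which $|v|$ is bounded away from zero. For large $m$, the conditioning multiplies both sides by the same factor.

Apply (A4) as in Section A.6, with $\theta=\theta_*/2$ and $z_0=\theta mu_0^2/2$ for a large fixed $u_0$. This gives

$$
\pi_m(|v|>u)\le Ce^{-\theta m(u^2-u_0^2)/2}.
$$

The family is thus exponentially tight. By [20, Lemma 4.1.23], every sequence of masses tending to infinity has a subsequence satisfying a large deviation principle with a good rate function $\tilde I$. It suffices to show that $\tilde I-I$ is constant.

### 4. Away from zero velocity

Take $u_0\ne u_1$ of the same sign. Let $J$ be smooth, with $J'\neq0$ and $J(u_1)>J(u_0)$. Near the segment between $u_0$ and $u_1$, set

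$$
Z=mJ(v)+\frac{J'(v)}{v}V(x)+\sum_i\log G(x,\sigma_i;v,J'(v)).
$$

Extend $Z-mJ$ boundedly to all velocities.

Along the flow, $mJ(v)$ changes at rate $J'(v)[-V'+\lambda\sum_iF(x,\sigma_i)]$. The second term of $Z$ cancels the contribution of $V'$, and all other $v$-derivatives contribute $O(1/m)$. Therefore

$$
e^{-Z}\mathcal Le^Z=N\Lambda(v,J'(v))+O(1/m).
$$

Slabs of $Z$ are velocity intervals up to errors $O(1/m)$.

Suppose $\Lambda(v,J'(v))>0$ on the segment. Apply (A3) with $z_1=mJ(u_1)$ and with $z_0/m$ slightly below $J(u_0)$. For small $\varepsilon$ and large $m$, we get

$$
e^{m[J(u_0)-C\varepsilon]}\,\pi_m(|v-u_0|<\varepsilon)\le C\,e^{mJ(u_1)}\,\pi_m(|v-u_1|\le\varepsilon).
$$

Let $m\to\infty$ and then $\varepsilon\to0$. This yields

$$
\tilde I(u_1)\le\tilde I(u_0)+J(u_1)-J(u_0). \tag{B2}
$$

If instead $\Lambda(v,J'(v))<0$ on the segment, (A4) gives the reverse inequality in the same way.

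In (B2), let $J'$ decrease to $\max(\eta,0)$ when $u_1>u_0$, and increase to $\min(\eta,0)$ when $u_1<u_0$. On each half-line, $\tilde I$ is then either identically infinite or locally Lipschitz, with

$$
\min(\eta,0)\le\tilde I'\le\max(\eta,0)\quad\text{almost everywhere}.
$$

On intervals where $\eta\ne0$, use the reverse inequality, with $J'$ approaching $\eta$ from the side of zero. Together these give $\tilde I'=\eta$ almost everywhere on each half-line where $\tilde I$ is finite.

### 5. Crossing zero velocity

Fix $0<|u|\le\delta\le1$. We claim the following for large $m$. From any state with $|v|\le\delta$ that satisfies the conditioning, the velocity attains the value $u$ within a time $Cm$, with probability at least $e^{-C(\delta m+\sqrt m)}$. The constant $C$ does not depend on $\delta$.

First bring jumper 1 to $a_*$ within unit time. This has probability bounded below and changes $p$ by $O(m^{-1/2})$.

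Fix a constant $p_1$ with $p_1^2$ much larger than the oscillation of $\Phi$. A *round* consists of at most two turns, during which the only jumps are those of jumper 1 described in Section B.1. It raises or lowers $H$ by at least $\Delta$, as we choose. When $|p|\ge p_1/2$ and $|v|\le2$, it lasts at most $C/|v|$ and has probability at least $e^{-C/|v|}$.

Now proceed in three stages.

1. If $|p|>p_1$, use lowering rounds until $|p|=p_1$.
2. The state now lies in a fixed compact subset of $\Omega$, in the variables $(x,p,\sigma)$. Use the paths of Lemma 1(a) to reach $\sigma_1=a_*$ and $p_1<|p|<p_1+1$, with $p$ of the sign of $u$. In the time $t/\sqrt m$, these paths do not depend on $m$, while the rates are multiplied by $\sqrt m$. This stage takes a time at most $C\sqrt m$ and has probability at least $e^{-C\sqrt m}$.
3. Use raising rounds until $v=u$.

Stages 1 and 3 each involve at most $C(1+\delta^2m)$ rounds. The $n$th round, counted from the low-energy end, has speed at least $c\sqrt{n/m}$. On every successful path, the sum of $1/|v|$ over the rounds is therefore at most $C(\delta m+\sqrt m)$. This proves the claim.

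After attaining $u$, the velocity stays within $C/m$ of it for one unit of time. Averaging the stationary process over a time $Cm+1$ gives

$$
\pi_m(|v-u|\le\varepsilon)\ge\frac{e^{-C(\delta m+\sqrt m)}}{Cm+1}\;\pi_m(|v|<\delta).
$$

Hence $\tilde I(u)\le\tilde I(u')+C\delta$ for all $|u'|<\delta$.

Since $\tilde I$ is finite somewhere, this and Section B.4 make it finite on both half-lines. Letting $\delta\to0$ shows that its two one-sided limits at zero agree and are at most $\tilde I(0)$. By lower semicontinuity, they equal $\tilde I(0)$. So $\tilde I-I$ is constant, and $\inf\tilde I=0$ fixes the constant. ∎

## C. Computations for three states

### 1. Uniform expansion

Let $Q^0$ be the generator at $\lambda=0$. Its stationary law is uniform, and we denote the corresponding average by $\langle\cdot\rangle_0$. If $\langle h(x,\cdot)\rangle_0=0$ for all $x$, the equation $(v\partial_x+Q^0)g=-h$ has the solution

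$$
g(x)=\int_0^\infty e^{\tau Q^0}h(x+v\tau)\,\mathrm d\tau,
$$

which is bounded uniformly in $v$.

Consider an operator

$$
\mathcal A=v\partial_x+Q^0+\lambda K_1(x)+\lambda^2K_2(x)+O(\lambda^3)
$$

with nonnegative off-diagonal entries. Solving the above equation twice gives $g=1+\lambda g_1+\lambda^2g_2$ with

$$
\mathcal Ag/g=\lambda\langle K_11\rangle_0+\lambda^2\langle K_21+K_1g_1\rangle_0+O(\lambda^3),
$$

uniformly in $v$. The displayed terms depend only on $x$. Multiplying $g$ by a positive periodic function of $x$ replaces them by their circle averages. By comparison, those averages give the principal eigenvalue up to $O(\lambda^3)$.

Apply this to $\mathcal A_{v,\eta}$ for $|v|\le1$ and bounded $\eta$. Apply it to (B1) for $|v|\ge1$ and bounded $\theta=\eta/v$. Uniformly in both ranges,

$$
\Lambda(v,\eta)=\lambda^2[\eta f_2(v)+\eta^2B_2(v)]+O(\lambda^3), \tag{C1}
$$

where

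$$
f_2=\int_0^\infty\mathrm d\tau\sum_{a,b}\overline{j^1_x(a)\,e^{\tau Q^0}(a,b)\,F(x+v\tau,b)},
$$

$$
B_2=\frac13\int_0^\infty\mathrm d\tau\sum_{a,b}\overline{F(x,a)\,[e^{\tau Q^0}(a,b)-\tfrac13]\,F(x+v\tau,b)}.
$$

Here $j^1_x(a)$ is the coefficient of $\lambda$ in $\frac13\sum_bQ_x(b,a)$.

### 2. Proof of Proposition 3

From (2) and (3), $\sum_aj^1_x(a)=0$ and

$$
j^1_x(0)=-\tfrac{2\psi_0}3\,[\beta c_wU_0\cos qx+s_w\Psi_0\cos(qx+\varphi)],
$$

$$
j^1_x(2)-j^1_x(1)=-\tfrac{2\psi_0}3\,s_w\Psi_0\cos(qx+\varphi).
$$

The averaged rates have no term of order $\lambda$, so $j_x=\lambda j^1_x+O(\lambda^2)$. Inserting this in (4) gives (10).

The unperturbed propagator is

$$
e^{\tau Q^0}(a,0)=\tfrac13+\tfrac23\,e^{-3\psi_0c_w\tau}\cos\big(\sqrt3\,\psi_0s_w\tau+\tfrac{2\pi a}3\big).
$$

Put $\omega=qv$ and $\mathcal D=(3\psi_0c_w+i\omega)^2+3\psi_0^2s_w^2$. The integrals give

$$
f_2=\frac{\psi_0qU_0}{3}\,\mathrm{Im}\,\frac{\beta U_0c_w(3\psi_0c_w+i\omega)+\Psi_0s_we^{i\varphi}(3\psi_0c_w+\psi_0s_w+i\omega)}{\mathcal D},
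$$

$$
B_2=\frac{q^2U_0^2}{9}\,\mathrm{Re}\,\frac{3\psi_0c_w+i\omega}{\mathcal D}=\frac{q^2U_0^2\psi_0^3\,c_w\,(y^2+d)}{|\mathcal D|^2}.
$$

Use the identities

$$
3c_w^2+s_w^2=d,\qquad 3c_w^2-s_w^2=\cosh\beta w+2,\qquad 2c_ws_w=\sinh\beta w.
$$

They give $f_2=-B_2\,\eta_0$, with $\eta_0$ as in (11).

The function $(1+v^2)B_2$ is bounded above and below by positive constants. By (C1) and convexity, the roots converge uniformly: $\eta(v)\to\eta_0(v)$ for $|v|\le1$, and $\eta(v)/v\to\eta_0(v)/v$ for $|v|\ge1$. ∎

### 3. The parameters of Section V.A

Put $z=e^{\beta w/2}=e^{-1/2}$ and $n_k=\overline{\cos^k(qx)\,e^{\cos(qx)/40}}$. The exponential series gives, to four decimals,

$$
n_0=1.0002,\qquad n_1=0.0125,\qquad n_2=0.5001.
$$

Relative to $\lambda=0$, the averaged rates are multiplied by $n_0\pm n_1/2$, by $n_0$ or by 1. All these factors are within $0.7\%$ of 1. In the spanning-tree formula, each stationary weight is a sum of products of two rates. Hence $0.32<\rho_\infty(a)<0.35$ for every $a$.

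Formula (4) becomes

$$
\frac{\mathcal R}{\lambda U_0\psi_0}=\rho_\infty(1)\,\frac{n_2/2-n_1}{z}-\rho_\infty(2)\,zn_1-\rho_\infty(0)\Big[z\Big(n_1+\frac{n_2}2\Big)+\frac{n_1}z\Big].
$$

The first coefficient exceeds $0.391$, and the other two sum to less than $0.188$. The right side therefore exceeds $0.32\times0.391-0.35\times0.188>0.059$. Since $N\lambda U_0\psi_0=25$, we conclude that $N\mathcal R>1.4$.
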